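\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\calclayout
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\zm}{\zeta_{\min}}
\renewcommand{\L}{\operatorname{L}}
\newcommand{\Cs}{\operatorname{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

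\begin{document}
\allowdisplaybreaks

\title[Weak Harnack inequality for the nonlocal kinetic $p$-Laplace equation]{The sharp weak Harnack inequality for the kinetic $p$-Laplace equation with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that kinetic equations driven by a fractional $p$-Laplacian of order $\sigma\in(0,1)$ with measurable kernel satisfy an intrinsic weak Harnack inequality if and only if $1<p<2+\frac1d$. For $\frac{4d}{2d+\sigma}<p<2+\frac1d$ the admissible Lebesgue exponents are exactly $q<\frac{2d(p-1)+\sigma p(d+1)}{d(2+\sigma p)}$, and a weak-type inequality holds at the endpoint. For $p\ge2+\frac1d$ the inequality fails with every exponent, even for bounded solutions of the model equation, although positivity still expands.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge1$ and parameters $\sigma\in(0,1)$, $p>1$ and $\Lambda\ge1$. We are concerned with nonnegative supersolutions $f=f(t,x,v)$ of
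\begin{equation}\label{eq:main}
(\partial_t+v\cdot\nabla_x)f+\operatorname{p.v.}\!\int_{\R^d}|f(v)-f(w)|^{p-2}\bigl(f(v)-f(w)\bigr)K(t,x,v,w)\dd w=0,
\end{equation}
where $f(v)$ stands for $f(t,x,v)$. The kernel is measurable, symmetric in $(v,w)$, and satisfies
\begin{equation}\label{eq:kernel}
\Lambda^{-1}\le |v-w|^{d+\sigma p}K(t,x,v,w)\le\Lambda .
\end{equation}
The choice $K=|v-w|^{-d-\sigma p}$ gives the \emph{model equation}. Niebel \cite{Nie} proved a gain of integrability for such equations when $2-\frac{2\sigma}{2d+d\sigma+2\sigma}<p<2+\frac2d$, and raised the question of a weak Harnack inequality. We answer this question for every $p>1$.

Equation \eqref{eq:main} is not homogeneous in $f$, so the time scale has to depend on the size of $f$. For $R,T>0$ and $L\ge2$ put
\begin{gather*}
Q^-_{R,T}:=(T,2T)\times B_{RT}\times B_R,\qquad Q^+_{R,T}:=(5T,6T)\times B_{RT}\times B_R,\\
\Omega^L_{R,T}:=(0,7T)\times B_{LRT}\times B_{LR}.
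\end{gather*}
By Galilean invariance nothing is lost in placing these sets at the origin. Supersolutions are understood in the weak sense of Definition~\ref{def:weak}, and nonnegativity always refers to all velocities $v\in\R^d$.

\begin{definition}\label{def:adm}
An exponent $q>0$ is \emph{admissible} if there are $\theta,\eta>0$ and $L\ge2$, depending only on $d,\sigma,p,\Lambda,q$, with the following property. If $k,R>0$ and $T=\theta k^{2-p}R^{\sigma p}$, then every nonnegative supersolution $f$ of \eqref{eq:main} in $\Omega^L_{R,T}$ satisfies
\begin{equation}\label{eq:WH}
\Bigl(\fint_{Q^-_{R,T}}f^q\Bigr)^{1/q}\ge k
\qquad\Longrightarrow\qquad
\essinf_{Q^+_{R,T}}f\ge\eta k .
\end{equation}
\end{definition}

For $p=2$ the cylinders do not depend on $k$, and \eqref{eq:WH} is the usual weak Harnack inequality. Set
\[
p_c:=\frac{4d}{2d+\sigma},\qquad q_*:=\frac{2d(p-1)+\sigma p(d+1)}{d(2+\sigma p)} .
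\]

\begin{theorem}\label{thm:pos}
Let $1<p<2+\frac1d$.
\begin{enumerate}[(i)]
\item There is an admissible exponent, and it can be chosen independently of $\Lambda$.
\item If $p>p_c$, then every $q<q_*$ is admissible. More precisely, \eqref{eq:WH} holds with its hypothesis replaced by
\[
\sup_{A>0}A\,\biggl(\frac{|\{f>A\}\cap Q^-_{R,T}|}{|Q^-_{R,T}|}\biggr)^{1/q_*}\ge k .
\]
\end{enumerate}
\end{theorem}

The bound $2+\frac1d$ and the exponent $q_*$ cannot be improved.

\begin{theorem}\label{thm:neg}
Let $\theta,\eta>0$ and $L\ge2$ be arbitrary, and let $k=R=1$, $T=\theta$.
\begin{enumerate}[(i)]
\item If $p\ge2+\frac1d$ and $q>0$, then \eqref{eq:WH} fails for a bounded nonnegative solution of the model equation in $\Omega^L_{R,T}$.
\item If $p<2+\frac1d$ and $q\ge\max\{1,q_*\}$, then \eqref{eq:WH} fails for a bounded nonnegative supersolution of the model equation in $\Omega^L_{R,T}$.
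\end{enumerate}
\end{theorem}

Since $q_*>1$ is equivalent to $p>p_c$, the two theorems give the following classification.

\begin{corollary}
An admissible exponent exists if and only if $p<2+\frac1d$. The exponent $1$ is admissible if and only if $p_c<p<2+\frac1d$, and in this case the set of admissible exponents is $(0,q_*)$.
\end{corollary}

The number $p_c$ lies below the interval treated in \cite{Nie}, while $2+\frac1d$ lies inside it. The admissible exponents are therefore determined on all of that interval, and on its upper part there are none. A statement at fixed density remains true for every $p$.

\begin{theorem}\label{thm:exp}
Let $p>1$ and $\alpha\in(0,1)$. There are $\theta,\eta>0$ and $L\ge2$, depending only on $d,\sigma,p,\Lambda,\alpha$, such that for $k,R>0$, $T=\theta k^{2-p}R^{\sigma p}$ and every nonnegative supersolution $f$ in $\Omega^L_{R,T}$,
\[
|\{f\ge k\}\cap Q^-_{R,T}|\ge\alpha|Q^-_{R,T}|
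\qquad\Longrightarrow\qquad
\essinf_{Q^+_{R,T}}f\ge\eta k .
\]
\end{theorem}

\begin{remark}\label{rem:scaling}
With $\kappa:=\frac{\sigma p}{d(2+\sigma p)}$ we have
\begin{equation}\label{eq:qstar}
q_*=1+\kappa+\frac{2(p-2)}{2+\sigma p}=p-1+\kappa\bigl(1-d(p-2)\bigr).
\end{equation}
A bump of height $A$ and velocity width $R$ lives for a time $T=A^{2-p}R^{\sigma p}$ and spreads over a distance $RT$. It has unit mass if $AR^{2d}T^d=1$. These two relations give
\begin{equation}\label{eq:bump}
T=A^{1-q_*},\qquad R^{\sigma p}=A^{p-1-q_*},\qquad R^{2d}T^{d+1}=A^{-q_*}.
\end{equation}
The bumps shrink to a point as $A\to\infty$ exactly when $q_*>\max\{1,p-1\}$, that is, when $p_c<p<2+\frac1d$.
\end{remark}

The proof of Theorem~\ref{thm:pos} uses no covering lemma for intrinsic cylinders and no logarithmic estimate. It has two parts. First, a level-set inequality valid for all $p$ shows that a supersolution which is small in measure is bounded in $\L^{q_*,\infty}$, provided $q_*>\max\{1,p-1\}$. Second, positivity spreads by alternating jumps in $v$ with transport in $(t,x)$. For $p\ge2$ we carry this out pointwise. For $p<2$ small values may become extinct before they have travelled far. There we work at high levels, where velocity averaging applies, and use fast velocities to shorten the travel time. Theorem~\ref{thm:neg}(i) comes from the fact that points of $\R^{1+d}$ have zero $\operatorname W^{1,m}$-capacity for $m=\frac{p-1}{p-2}\le d+1$.

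We do not determine the best exponent for $p\le p_c$, and our constants are not claimed to be uniform as $\sigma\to1$.

\subsection*{Literature.}
For $p=2$, Imbert and Silvestre \cite{IS} proved the weak Harnack inequality with a small unspecified exponent, for a class of kernels larger than \eqref{eq:kernel}; see also \cite{Loh}. Under \eqref{eq:kernel}, Theorem~\ref{thm:pos} raises that exponent to any $q<1+\frac{\sigma}{d(1+\sigma)}$. The strong Harnack inequality is false already for $p=2$ by the example of Kassmann and Weidner \cite{KW}. A version with a tail term is given in \cite{APP}. For $p\ne2$ the closest work is \cite{Nie}, and we know of no earlier weak Harnack inequality for \eqref{eq:main}.

For linear local diffusion, Harnack inequalities are proved in \cite{GIMV,GI,DMNZ}. The last of these papers obtains the optimal range $q<1+\frac1{2d}$, which is our range at $p=2$, $\sigma=1$. Local boundedness for local diffusion of $p$-growth is due to Dietert, Niebel and Zacher \cite{DNZ}.

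The intrinsic form of \eqref{eq:WH} comes from the theory of the parabolic $p$-Laplacian \cite{DGV}. In that setting a weak Harnack inequality holds for all $p>2$ by Kuusi's theorem \cite{Kuu}, so there is no upper threshold. For the parabolic fractional $p$-Laplacian with $p>2$, Harnack inequalities for solutions were recently obtained by Liao \cite{Lia} and Prasad \cite{Pra}.

Several of our tools adapt known ideas. The nonlocal gain term in the energy inequality goes back to \cite{CCV}, and its use to turn a large tail into positivity follows \cite{Lia}. Gaining integrability from the Kolmogorov kernel is an idea of Pascucci and Polidoro \cite{PP}. Lemma~\ref{lem:GN} is a weak-type relative of the inequalities in \cite{DNZ,Nie} and splits the mollification error in the same way. Estimating level sets by the energy of truncations is the method of \cite{BG}, and the mass estimate in Proposition~\ref{prop:fast} is of Herrero--Pierre type \cite{HP}. Lemma~\ref{lem:avg} is a velocity averaging lemma in the tradition of \cite{GLPS,PS}. The capacity test function is that of Baras and Pierre \cite{BP}.

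\subsection*{Notation}
We write $z=(t,x,v)$, $Y=\partial_t+v\cdot\nabla_x$, $p'=\frac p{p-1}$ and $f_A=\min\{f,A\}$. Balls in $\R^d$ centred at $0$ are denoted by $B_r$, and balls in $\R^{1+d}$ by $\BB_r(t,x)$. Integrals without a measure are Lebesgue integrals in all free variables. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ depend only on $d,\sigma,p,\Lambda$. We abbreviate
\begin{gather*}
Q^\pm:=Q^\pm_{1,1},\qquad \Omega^L:=\Omega^L_{1,1},\qquad\Omega:=\Omega^{50},\\
D_0:=(\tfrac12,3)\times B_2,\qquad D_1:=(4,\tfrac{13}2)\times B_2 .
\end{gather*}

\section{On weak supersolutions}

For a function $u$ put $\delta u:=u(t,x,v)-u(t,x,w)$ and $u_{\min}:=\min\{u(t,x,v),u(t,x,w)\}$. Let
\begin{gather*}
\mathrm d\mu:=\frac{\mathrm dw\dd z}{|v-w|^{d+\sigma p}},\qquad [u]:=\|\delta u\|_{\L^p(\mu)},\qquad
\E(f,\varphi):=\frac12\int|\delta f|^{p-2}\delta f\,\delta\varphi\,K\dd w\dd z,\\
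\T_f(t,x):=\int_{\R^d}\frac{|f(t,x,w)|^{p-1}}{(1+|w|)^{d+\sigma p}}\dd w .
\end{gather*}

\begin{definition}\label{def:weak}
Let $U\subset\R^{1+d}$ be open and $B\subset\R^d$ a ball. A measurable function $f\colon U\times\R^d\to\R$ is a \emph{supersolution} in $U\times B$ if $f\in\L^p_{\rm loc}(U;\operatorname W^{\sigma,p}_{\rm loc}(B))$, $\T_f\in\L^1_{\rm loc}(U)$, and
\[
-\int fY\varphi+\E(f,\varphi)\ge0\qquad\text{for all }0\le\varphi\in\Cs_c^\infty(U\times B).
\]
It is a \emph{subsolution} if $-f$ is a supersolution, and a \emph{solution} if it is both.
\end{definition}

Given $z_0$ and $R,T>0$, let
\begin{equation}\label{eq:scaling}
\Phi(t,x,v):=(t_0+Tt,\ x_0+Ttv_0+RTx,\ v_0+Rv).
\end{equation}
If $f$ is a supersolution and $T=k^{2-p}R^{\sigma p}$, then $k^{-1}f\circ\Phi$ is a supersolution for another kernel satisfying \eqref{eq:kernel}. We call this \emph{rescaling with $(k,R,T)$}.

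\begin{lemma}\label{lem:chain}
Let $f$ be a supersolution in $U\times B$. Let $H\in\Cs^1(\R)$ with $H'$ nonnegative, bounded and Lipschitz. Then
\begin{equation}\label{eq:chain}
-\int H(f)Y\varphi+\E\bigl(f,H'(f)\varphi\bigr)\ge0
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $U\times B$. For subsolutions the inequality is reversed. Moreover, $f_A$ is a supersolution and $(A-f)_+$ is a subsolution for every $A\in\R$.
\end{lemma}

\begin{proof}
Let the superscript $\epsilon$ denote convolution in $(t,x)$ with an even nonnegative mollifier. This operation commutes with $Y$. After a further mollification in $v$, the function $\psi_\epsilon=(H'(f^\epsilon)\varphi)^\epsilon$ may be used as a test function, and
\[
-\int fY\psi_\epsilon=\int(Yf^\epsilon)H'(f^\epsilon)\varphi=-\int H(f^\epsilon)Y\varphi .
\]
The $\psi_\epsilon$ are uniformly bounded, have a common compact support, and $[\psi_\epsilon]$ is bounded. Along a subsequence they converge to $H'(f)\varphi$ almost everywhere and weakly in $\L^p_{t,x}\operatorname W^{\sigma,p}_v$. Weak convergence handles the part of $\E(f,\psi_\epsilon)$ where both velocities lie in a fixed compact neighbourhood of the support. Dominated convergence and $\T_f\in\L^1_{\rm loc}$ handle the rest. This proves \eqref{eq:chain}. For subsolutions apply it to $-f$ and $s\mapsto-H(-s)$.

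Now take $H_n'(s)=\min\{1,n(A-s)_+\}$ with $H_n(A)=A$. Since $H_n'$ is nonincreasing,
\[
|\delta f|^{p-2}\delta f\,\delta\bigl(H_n'(f)\varphi\bigr)\le|\delta f|^{p-1}|\delta\varphi|\in\L^1(\mu).
\]
The limit of the left side is at most $|\delta f_A|^{p-2}\delta f_A\,\delta\varphi$. Indeed, the two agree if $f(v),f(w)$ are both below $A$ or both at least $A$. If $f(w)<A\le f(v)$, the limit is $-(\delta f)^{p-1}\varphi(w)\le(\delta f_A)^{p-1}\delta\varphi$, and the remaining case is symmetric. By Fatou's lemma $f_A$ is a supersolution. Finally $(A-f)_+=A-f_A$.
\end{proof}

A \emph{cutoff} is a Lipschitz function $\zeta$ with values in $[0,1]$ and compact support in $U\times B$. We put
\[
N_\zeta(z):=\int_{\R^d}\frac{(\delta\zeta)_+^p}{|v-w|^{d+\sigma p}}\dd w\ \lesssim\ \|\nabla_v\zeta\|_\infty^{\sigma p}\,\one_{\{\zeta>0\}}(z).
\]

\begin{lemma}\label{lem:energy}
Let $f\ge0$ be a supersolution and $\zeta$ a cutoff.
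\begin{enumerate}[(i)]
\item For every $\ell>0$,
\begin{gather}
\int|\delta f_\ell|^p\zm^p\dd\mu\lesssim\int_{\{f<\ell\}}\bigl(\ell^2(Y\zeta)_++\ell^pN_\zeta\bigr),\label{eq:energy}\\
\int(1-f/\ell)_+\,\T_f\,\zeta^p\le C(\zeta)\,(\ell+\ell^{p-1}).\label{eq:jump}
\end{gather}
\item Let $f\le A$ and $r>p-1$. There is a function $H$, depending only on $A,r,p$, with $s\le H(s)\le3s$ on $[0,A]$ and
\begin{equation}\label{eq:mass}
\frac cA\int|\delta f|^p\zm^p\dd\mu+\int H(f)Y(\zeta^p)\le C(r)\int(1+f)^rN_\zeta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:chain} with $\varphi=\zeta^p$ and a nonincreasing $h=H'$. By symmetry, $\E$ is twice its part over $\{\delta f>0\}$. On this set $h_v:=h(f(v))\le h(f(w))=:h_w$. For $a,b\ge0$ and $\vartheta\in(0,1]$ we have $a^p\le(1+\vartheta)b^p+C\vartheta^{1-p}(a-b)_+^p$. Taking $\vartheta=\frac{h_w-h_v}{2h_w}$ gives
\begin{equation}\label{eq:alg}
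h_v\zeta(v)^p-h_w\zeta(w)^p\le-\frac{h_w-h_v}2\,\zeta(w)^p+Ch_v\Bigl(\frac{h_w}{h_w-h_v}\Bigr)^{p-1}(\delta\zeta)_+^p ,
\end{equation}
where the last term is absent if $h_v=0$.

For (i) let $h(s)=(\ell-s)_+$ and $H=-h^2/2$ on $[0,\infty)$. If $h_v>0$, then $h_w-h_v=\delta f$. Multiplying \eqref{eq:alg} by $(\delta f)^{p-1}K$ and integrating, we find that
\[
\int_{\{\delta f>0\}}(\delta f)^{p-1}\,\delta f_\ell\;\zeta(w)^p\dd\mu
\]
is bounded by a constant times the right side of \eqref{eq:energy}. This proves \eqref{eq:energy}. The integrand is also at least $(f(v)-\ell)_+^{p-1}(\ell-f(w))_+\zeta(w)^p$. On the support of $\zeta(w)$ we have $|v-w|\le C(\zeta)(1+|v|)$, and $\T_f\lesssim\T_{(f-\ell)_+}+\ell^{p-1}$. This gives \eqref{eq:jump}.

For (ii) let $\epsilon=\frac r{p-1}-1$, $h(s)=2+(1+s)^{-\epsilon}-s/A\in[1,3]$ on $[0,A]$, and $H(0)=0$. Then
\[
h_w-h_v\ge A^{-1}\delta f+\epsilon(1+f(v))^{-1-\epsilon}\delta f .
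\]
Use the first summand in the first term on the right of \eqref{eq:alg}, and the second summand in the second term.
\end{proof}

\section{Gain of integrability}

\subsection{Kinetic mollification}
The next lemma carries no restriction on $p$.

\begin{lemma}\label{lem:GN}
Let $u\ge0$ be bounded, $S\in\L^{p'}(\mu)$ and $0\le\nu\in\L^1(\R^{1+2d})$, all with bounded support. Let $M>0$ satisfy $[u]^p+\|S\|_{\L^{p'}(\mu)}^{p'}+\|\nu\|_1\le M$. Suppose that, for one fixed choice of sign,
\begin{equation}\label{eq:struct}
\pm\int uY\varphi\le\int S\,\delta\varphi\dd\mu+\int\nu\varphi\qquad\text{for all }0\le\varphi\in\Cs^\infty(\R^{1+2d}).
\end{equation}
Then $|\{u\ge1\}|\lesssim M^{1+\kappa}$.
\end{lemma}

\begin{proof}
After the reflection $(t,x)\mapsto(-t,-x)$ we may assume that the sign is negative. Let $T=R^{\sigma p}$. Compose $u$, $S$ and $T\nu$ with $(t,x,v,w)\mapsto(Tt,RTx,Rv,Rw)$. This preserves \eqref{eq:struct}, divides $M$ by $R^{2d}T^d=T^{1/\kappa}$, and divides $|\{u\ge1\}|$ by $T^{1+1/\kappa}$. It therefore suffices to prove $|\{u\ge1\}|\lesssim1$ when $M\le1$ is a small constant of our choice.

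Testing \eqref{eq:struct} with functions of $t$ alone gives $\frac{\mathrm d}{\mathrm dt}\|u(t)\|_1\le\|\nu(t)\|_1$ in distributions. Hence $\|u(t)\|_1\le M$ for almost every $t$.

Let $W$ be the Brownian motion in $\R^d$ with generator $\Delta$. The pair $(\int_0^sW,W_s)$ has a Gaussian density $\Gamma_s(y,w)=s^{-2d}\Gamma_1(s^{-3/2}y,s^{-1/2}w)$. For $0\le\varphi\in\Cs_c^\infty$ put
\[
P_s\varphi(z):=\int\varphi(t+s,y,w)\,\Gamma_s(y-x-sv,w-v)\dd y\dd w .
\]
Then $P_s\varphi\ge0$, $P_0\varphi=\varphi$ and $\partial_sP_s\varphi=(Y+\Delta_v)P_s\varphi$. Differentiating the kernel shows $\|\nabla_v^jP_s\varphi\|_m\lesssim s^{-j/2}\|\varphi\|_m$ for $j=0,1,2$ and $1\le m\le\infty$. In particular
\[
[P_s\varphi]\lesssim\|P_s\varphi\|_p^{1-\sigma}\|\nabla_vP_s\varphi\|_p^\sigma\lesssim s^{-\sigma/2}\|\varphi\|_p .
\]
Let $\bar u$ be the mollification of $u$ in $v$ at scale $\sqrt s$. Then $\|u-\bar u\|_p+s\|\Delta_v\bar u\|_p\lesssim s^{\sigma/2}[u]$, so that
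\[
\Bigl|\int u\,\Delta_vP_s\varphi\Bigr|\le\Bigl|\int(u-\bar u)\Delta_vP_s\varphi\Bigr|+\Bigl|\int\Delta_v\bar u\;P_s\varphi\Bigr|\lesssim s^{\sigma/2-1}[u]\|\varphi\|_{p'} .
\]
Both powers of $s$ are integrable at $0$. With \eqref{eq:struct} we obtain
\[
\int u\varphi=\int uP_1\varphi-\int_0^1\!\!\int u\,(Y+\Delta_v)P_s\varphi\dd z\dd s\lesssim M\|\varphi\|_1+\|\varphi\|_p+\|\varphi\|_{p'}+\|\varphi\|_\infty .
\]
Let $\varphi\le1$ approximate the indicator function of $E=\{u\ge1\}$. Then
\[
|E|\lesssim M|E|+|E|^{1/p}+|E|^{1/p'}+1,
\]
and $|E|\lesssim1$ follows if $M$ is small.
\end{proof}

\subsection{Level sets}

\begin{prop}\label{prop:level}
Let $0<\lambda\le A$, let $f$ be a subsolution or a supersolution with $0\le f\le A$, and let $\zeta$ be a cutoff. Then
\[
|\{f\ge2\lambda\}\cap\{\zeta=1\}|\lesssim\lambda^{-q_*}M^{1+\kappa},
\]
where, with the upper sign for subsolutions and the lower sign for supersolutions,
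\[
M:=\frac1\lambda\int|\delta f|^p\zm^p\dd\mu+\int_{\{f>\lambda\}}\bigl(\lambda(\pm Y\zeta)_++A^{p-1}N_\zeta\bigr).
\]
\end{prop}

\begin{proof}
Rescaling with $(\lambda,1,T)$, $T=\lambda^{2-p}$, divides $M$ by $\lambda T^d$ and measures of sets by $T^{d+1}$. By \eqref{eq:qstar}, $T^{d+1}(\lambda T^d)^{-1-\kappa}=\lambda^{-q_*}$. We may thus assume $\lambda=1$.

Fix a smooth nondecreasing $H$ with $H=0$ on $(-\infty,1]$ and $H=1$ on $[2,\infty)$. Put $u=H(f)\zeta^p$ and $b=H'(f)\zeta^p$. For smooth $\varphi\ge0$, Lemma~\ref{lem:chain} with the test function $\zeta^p\varphi$ gives
\[
\mp\int uY\varphi\le\pm\int H(f)Y(\zeta^p)\,\varphi\mp\E(f,b\varphi).
\]
We have $\delta(b\varphi)=b_{\min}\delta\varphi+(\delta b)_+\varphi(v)-(-\delta b)_+\varphi(w)$. Hence \eqref{eq:struct} holds with some $S$ satisfying $|S|\lesssim|\delta f|^{p-1}\zm^p$, and with
\[
\nu=p\,\one_{\{f>1\}}(\pm Y\zeta)_++\Lambda\int\frac{|\delta f|^{p-1}(\delta b)_+}{|v-w|^{d+\sigma p}}\dd w .
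\]
Both have bounded support. If $\zeta(v)\ge\zeta(w)$, then
\[
|\delta u|+|\delta b|\lesssim|\delta f|\zm^p+\one_{\{f(v)>1\}}\bigl(\zm^{p-1}\delta\zeta+(\delta\zeta)^p\bigr).
\]
Young's inequality, $|\delta f|\le A$ and $A\ge1$ now give, on the same set,
\[
|\delta u|^p+|S|^{p'}+|\delta f|^{p-1}|\delta b|\lesssim|\delta f|^p\zm^p+A^{p-1}\one_{\{f(v)>1\}}(\delta\zeta)^p .
\]
By symmetry $[u]^p+\|S\|_{\L^{p'}(\mu)}^{p'}+\|\nu\|_1\lesssim M$, and Lemma~\ref{lem:GN} applies.
\end{proof}

We iterate this estimate upwards through the dyadic levels.

\begin{prop}\label{prop:small}
Let $p_c<p<2+\frac1d$. There is $\alpha_0>0$ such that every supersolution $f\ge0$ in $\Omega$ with $|\{f\ge1\}\cap(D_0\times B_2)|\le\alpha_0$ satisfies
\[
|\{f>A\}\cap Q^-|\lesssim A^{-q_*}\qquad\text{for all }A>0 .
\]
\end{prop}

\begin{proof}
By Remark~\ref{rem:scaling} we can fix $r$ with $\max\{1,p-1\}<r<q_*$. Let $A\ge2$, and let $\zeta$ be a cutoff with Lipschitz constant at most $\Theta\ge1$. Proposition~\ref{prop:level} for $f_A$ with $\lambda=A/2$, together with \eqref{eq:mass} for $f_A$, yields
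\begin{equation}\label{eq:step}
|\{f\ge A\}\cap\{\zeta=1\}|\lesssim A^{-q_*}\Bigl(\Theta^p\int_{\{\zeta>0\}}(1+f_A)^r\Bigr)^{1+\kappa}.
\end{equation}
For $j\ge0$ put $s_j=\frac12+\frac1{2j+2}$ and
\[
Q_j=(1-\tfrac{s_j}2,\,2+s_j)\times B_{1+s_j}\times B_{1+s_j},\qquad b_j=2^{jr}|\{f\ge2^j\}\cap Q_j| .
\]
Thus $Q_0=D_0\times B_2$. For $j\ge1$ use \eqref{eq:step} with $A=2^j$ and a cutoff that equals $1$ on $Q_j$, is supported in $Q_{j-1}$, and has $\Theta\lesssim j^2$. Since $f_A\le2^j$, only lower levels appear on the right:
\[
b_j\le\epsilon_j\Bigl(1+\sum_{i<j}b_i\Bigr)^{1+\kappa},\qquad\epsilon_j:=Cj^{2p(1+\kappa)}2^{-j(q_*-r)} .
\]
Choose $j_0\ge1$ with $3^{1+\kappa}\sum_{j\ge j_0}\epsilon_j\le1$, and then $\alpha_0$ with $\alpha_0\sum_{i<j_0}2^{ir}\le1$. By induction $\sum_{i<j}b_i\le2$ for all $j$. Hence the integral of $f^r$ over $\bigcap_jQ_j$ is at most $C$. This intersection is a neighbourhood of $\overline{Q^-}$, so \eqref{eq:step} with one fixed cutoff proves the claim for $A\ge2$. For $A<2$ the claim is trivial.
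\end{proof}

\section{Spreading of positivity}

\subsection{De Giorgi lemmas}
For $s>0$ consider the slanted cylinder
\[
Z^s_{R,T}(z_0):=\bigl\{|t-t_0|<sT,\ |x-x_0-(t-t_0)v|<sRT,\ |v-v_0|<sR\bigr\}.
\]
It is the image of $Z^s_{1,1}(0)$ under \eqref{eq:scaling}. We write $Z^s$ when the other parameters are clear.

\begin{lemma}\label{lem:DG}
There is $\nu_0\in(0,1)$ with the following property. Let $f\ge0$ be a supersolution in a set containing $Z^1=Z^1_{R,T}(z_0)$, and let $\ell>0$. Assume one of the following:
\begin{enumerate}[(i)]
\item $T=\ell^{2-p}R^{\sigma p}$ and $|\{f<\ell\}\cap Z^1|\le\nu_0|Z^1|$;
\item $T\le\nu_0\ell^{2-p}R^{\sigma p}$ and $f\ge\ell$ a.e.\ in $Z^1\cap\{t<t_1\}$ for some $t_1\in(t_0-T,t_0)$.
\end{enumerate}
Then $f\ge\ell/2$ a.e.\ in $Z^{1/2}$.
\end{lemma}

\begin{proof}
After rescaling, $z_0=0$ and $\ell=R=1$, with $T=1$ in case (i) and $T\le\nu_0$ in case (ii). Put $s_n=\frac12+2^{-n-1}$. In case (i) let $Z_n=Z^{s_n}$. In case (ii) let $Z_n$ be the same set with time interval $(-T,s_nT)$. Set $m_n=|\{f<s_n\}\cap Z_n|$. In both cases $m_0\lesssim\nu_0$.

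Let $\xi_n$ be a cutoff between $B_{s_{n+1}}$ and $B_{s_n}$ with $|\nabla\xi_n|\lesssim2^n$, and put
\[
\zeta_n=\chi_n(t)\,\xi_n\bigl((x-tv)/T\bigr)\,\xi_n(v).
\]
Then $|\nabla_v\zeta_n|\lesssim2^n$, and $Y$ acts only on $\chi_n$. In case (i), $\chi_n$ is a standard cutoff between the time intervals of $Z_{n+1}$ and $Z_n$. In case (ii), $\chi_n$ is supported in $(-T,s_nT)$, equals $1$ on $[t_1,s_{n+1}T]$, and is nonincreasing afterwards. In both cases, up to null sets, $(Y\zeta_n)_+\lesssim2^n$ on $\{f<1\}$ and $\zeta_n=1$ on $\{f<1\}\cap Z_{n+1}$.

Apply Proposition~\ref{prop:level} to the subsolution $(s_n-f)_+$ with $A=1$ and $2\lambda=s_n-s_{n+1}$. By \eqref{eq:energy}, $M\lesssim2^{(p+1)n}m_n$. Therefore $m_{n+1}\le C^{n+1}m_n^{1+\kappa}$, and $m_n\to0$ if $\nu_0$ is small.
\end{proof}

A lower bound for $\T_f$ depends on $(t,x)$ only. Through the jumps it produces positivity at every velocity.

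\begin{lemma}\label{lem:fill}
There is $C_1>0$ with the following property. Let $|v_0|\le10$, $R\le1$, $\ell>0$ and $T=\ell^{2-p}R^{\sigma p}$. Let $f\ge0$ be a supersolution in a set containing $Z^2_{R,T}(z_0)$. If
\[
\bigl|\{z\in Z^1:\T_f(t,x)<C_1\ell^{p-1}R^{-\sigma p}\}\bigr|\le\tfrac12\nu_0|Z^1|,
\]
then $f\ge\ell/2$ a.e.\ in $Z^{1/2}$.
\end{lemma}

\begin{proof}
The rescaled function $\tilde f=\ell^{-1}f\circ\Phi$ satisfies $\T_{\tilde f}\gtrsim\ell^{1-p}R^{\sigma p}\T_f$ at corresponding points, because $R+|w-v_0|\le11(1+|w|)$. By \eqref{eq:jump} at level $2$, the integral of $\T_{\tilde f}$ over $\{\tilde f<1\}\cap Z^1_{1,1}(0)$ is at most $C$. This set thus has relative measure at most $\frac12\nu_0+C/C_1$. For large $C_1$, Lemma~\ref{lem:DG}(i) applies.
\end{proof}

The $(t,x)$-projection of the cylinder $Z^2$ in this lemma lies in $\BB_{30T}(t_0,x_0)$. The threshold $C_1\ell^{p-1}R^{-\sigma p}$ equals a given number $G>0$ if
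\begin{equation}\label{eq:RT}
R^{\sigma p}=C_1\ell^{p-1}/G,\qquad T=C_1\ell/G .
\end{equation}
Both quantities tend to $0$ with $\ell$. This has the following consequence.

\begin{corollary}\label{cor:fill}
For $G,r>0$ there is $\ell(G,r)\in(0,1]$ with the following property. If $f\ge0$ is a supersolution in $\BB_r(t_0,x_0)\times B_{50}$ and $\T_f\ge G$ a.e.\ in $\BB_r(t_0,x_0)$, then $f\ge\ell(G,r)$ a.e.\ in $\BB_{r/2}(t_0,x_0)\times B_{10}$.
\end{corollary}

\subsection{Velocity averages and transport}\label{sec:avg}
In this subsection $f\ge0$ is a supersolution in $\Omega$, and $\ell>0$ is a level with
\[
\varepsilon:=\ell^{p-2}\le1 .
\]
We put $u:=f_\ell/\ell\in[0,1]$ and $\|\varphi\|_*:=\|\varphi\|_\infty+\|\nabla_v\varphi\|_\infty$. Let $D_*=[\frac18,\frac{55}8]\times\overline{B_4}$. By \eqref{eq:energy}, the integral of $|\delta u|^p\dd\mu$ over $D_*\times B_{20}\times B_{20}$ is at most $C/\varepsilon$. Lemma~\ref{lem:chain} and H\"older's inequality therefore give
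\begin{equation}\label{eq:almost}
\int uY\varphi\le\varepsilon\,\E(u,\varphi)\lesssim\varepsilon^{1/p}\|\varphi\|_*
\end{equation}
for all smooth $\varphi\ge0$ supported in $D_*\times\overline{B_{10}}$.

Fix smooth functions $\chi(v)$ and $\omega(t,x)$ with values in $[0,1]$, supported in $B_{10}$ and $D_*$ respectively. We take $\chi=1$ on $\overline{B_9}$ and $\omega=1$ on $[\frac14,\frac{27}4]\times\overline{B_3}$. Define
\[
\rho(t,x):=\omega(t,x)\int u(t,x,v)\chi(v)\dd v .
\]

\begin{lemma}\label{lem:avg}
For $y\in\R^{1+d}$ with $|y|\le1$ we have $\|\rho(\cdot+y)-\rho\|_1\lesssim|y|^{1/6}$.
\end{lemma}

\begin{proof}
Let $\tilde u=u\omega\chi$. Applying \eqref{eq:almost} to $\omega\chi\varphi$ gives $\int\tilde uY\varphi\lesssim\|\varphi\|_*$ for all smooth $\varphi\ge0$. Using this for $\|\varphi\|_\infty\pm\varphi$, we get $|\int\tilde uY\varphi|\lesssim\|\varphi\|_*$ without a sign condition.

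Let $N\ge1$, and let $\psi(t,x)$ have Fourier support in $\{N/2\le|(\tau,\xi)|\le2N\}$ and satisfy $\|\psi\|_\infty+\|\psi\|_2\le1$. With $\lambda=N^{2/3}$ put
\[
\varphi(z)=\int_0^\infty e^{-\lambda s}\psi(t+s,x+sv)\dd s,\qquad\text{so that}\qquad\psi=\lambda\varphi-Y\varphi .
\]
Bernstein's inequality gives $\|\varphi\|_*\lesssim\lambda^{-1}+N\lambda^{-2}\lesssim N^{-1/3}$. On the Fourier support of $\psi$,
\[
\int_{B_{10}}\frac{\lambda^2}{\lambda^2+(\tau+v\cdot\xi)^2}\dd v\lesssim\frac\lambda N .
\]
Indeed, if $|\xi|\ge N/100$ we integrate first in the direction of $\xi$, and otherwise $|\tau+v\cdot\xi|\ge N/4$. By Plancherel's theorem $\|\lambda\varphi\|_{\L^2(\R^{1+d}\times B_{10})}\lesssim N^{-1/6}$. Hence
\[
\Bigl|\int\rho\psi\Bigr|=\Bigl|\int\tilde u\,(\lambda\varphi-Y\varphi)\Bigr|\lesssim N^{-1/6}.
\]
Now let $\psi$ be the sign of $\rho(\cdot+y)-\rho$, and split it into a low-frequency part and Littlewood--Paley pieces $\psi_N$, $N=1,2,4,\dots$. The $\L^\infty$ and $\L^2$ norms of $\psi_N(\cdot-y)-\psi_N$ are at most $C\min\{1,N|y|\}$, and the low-frequency part is Lipschitz. Therefore
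\[
\|\rho(\cdot+y)-\rho\|_1\lesssim|y|+\sum_N\min\{1,N|y|\}N^{-1/6}\lesssim|y|^{1/6}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transport}
For all measurable $F_0\subset D_0$ and $F_1\subset D_1$,
\[
|F_0||F_1|\lesssim\int_{F_0\times B_{10}}(1-u)+\int_{F_1\times B_{10}}u+\varepsilon^{1/(7p)} .
\]
\end{lemma}

\begin{proof}
Let $\psi_i$ be the mollification of $\one_{F_i}$ at scale $r\le\frac14$. Put
\[
a(z)=\int_{-\infty}^0\psi_0(t+s,x+sv)\dd s,\qquad b(z)=\int_0^\infty\psi_1(t+s,x+sv)\dd s .
\]
Then $0\le a,b\le7$, $Ya=\psi_0$ and $Yb=-\psi_1$. The product $ab$ vanishes unless $(t,x)$ lies on a segment joining $\supp\psi_0$ to $\supp\psi_1$. So $\varphi=\chi ab$ is allowed in \eqref{eq:almost}, and $\|\varphi\|_*\lesssim1/r$. We obtain $\int u\chi(\psi_0b-\psi_1a)\lesssim\varepsilon^{1/p}/r$, and hence
\[
\int\chi\psi_0b\le7\int(1-u)\chi\psi_0+7\int u\chi\psi_1+C\varepsilon^{1/p}/r .
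\]
Each segment joining the two supports has duration in $[\frac12,7]$ and speed at most $9$. Substituting $x'=x+sv$ for $v$ shows that the left side is at least $7^{-d}|F_0||F_1|$. By Lemma~\ref{lem:avg}, $|\int\rho\,(\psi_i-\one_{F_i})|\lesssim r^{1/6}$. We may thus replace $\psi_i$ by $\one_{F_i}$ on the right at the cost of $Cr^{1/6}$. Choose $r=\frac14\varepsilon^{6/(7p)}$.
\end{proof}

\subsection{The case \texorpdfstring{$p<2$}{p<2}}

\begin{prop}\label{prop:sing}
Let $1<p<2$ and $\gamma=\min\{\frac{p-1}2,\frac{2-p}{14p}\}$. There are $C_2,\eta_0>0$ with the following property. If $f\ge0$ is a supersolution in $\Omega$ and
\[
G^\gamma\,|\{\T_f\ge G\}\cap D_0|\ge C_2\qquad\text{for some }G\ge1,
\]
then $f\ge\eta_0$ a.e.\ in $Q^+$.
\end{prop}

\begin{proof}
Fix $R=T=\frac1{100}$. Define $\ell_0$ by $T=\ell_0^{2-p}R^{\sigma p}$, and put $G_1=C_1\ell_0^{p-1}R^{-\sigma p}$. We apply Lemma~\ref{lem:transport} at the level $\ell=G^{1/2}\ge1$ with
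\[
F_0=\{\T_f\ge G\}\cap D_0,\qquad F_1=\{\T_f<G_1\}\cap D_1 .
\]
By \eqref{eq:jump}, $\int_{F_0\times B_{10}}(1-u)\lesssim\ell/G$. Since $u\le(f/\ell)^{p-1}$, we also have $\int_{F_1\times B_{10}}u\lesssim\ell^{1-p}$. Therefore $|F_0||F_1|\lesssim G^{-\gamma}$, and so $|F_1|\lesssim1/C_2$. If $C_2$ is large, Lemma~\ref{lem:fill} applies with the level $\ell_0$ at every $z_0\in Q^+$. We take $\eta_0=\ell_0/2$.
\end{proof}

This proposition needs large values of $f$. For $p>p_c$ the requirement can be removed by enlarging the domain.

\begin{prop}\label{prop:fast}
Let $p_c<p<2$ and $\alpha>0$. There are $L(\alpha)\ge50$ and $\eta(\alpha)>0$ such that every supersolution $f\ge0$ in $\Omega^L$ with $|\{f\ge1\}\cap(D_0\times B_2)|\ge\alpha$ satisfies $f\ge\eta$ a.e.\ in $Q^+$.
\end{prop}

\begin{proof}
The condition $p>p_c$ reads $\sigma p>2d(2-p)$. We shall choose $1\le R\le V$ depending on $\alpha$, and set $L=50V$.

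\emph{Step 1: mass survives.} Let $k=R^{-\sigma p/(2-p)}$ and $\tilde f(t,x,v)=k^{-1}\min\{f(t,Rx,Rv),1\}$. This is a bounded supersolution in $\Omega$. Fix $r\in(p-1,1)$ and a smooth cutoff $\xi$ between $B_8\times B_2$ and $B_9\times B_3$. Put $\zeta(z)=\xi(x-tv,v)^{1/(1-r)}$. Then $Y\zeta=0$. By convexity, $(\delta\zeta)_+\lesssim\zeta(v)^r\min\{1,|v-w|\}$, so $N_\zeta\lesssim\zeta^{pr}$.

The proof of \eqref{eq:mass} is unchanged if $\zeta^p$ is multiplied by a test function $\phi(t)\ge0$, with the integrands weighted accordingly. Since $r<1$, the function $m(t)=\int H(\tilde f)\zeta^p\dd x\dd v$ thus satisfies
\[
-m'\lesssim\int\bigl((1+\tilde f)\zeta^p\bigr)^r\dd x\dd v\lesssim1+m
\]
in distributions on $(0,7)$. Hence $e^{Ct}(1+m(t))$ is essentially nondecreasing, with $C$ independent of $R$. For times $s$ in a subset of $(\frac12,3)$ of positive measure,
\[
m(s)\ge\tfrac\alpha3\,k^{-1}R^{-2d}=\tfrac\alpha3\,R^{\frac{\sigma p}{2-p}-2d}.
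\]
The exponent is positive. We fix $R$ so large that $m(t)\ge3$ for a.e.\ $t\in(3,7)$. With $X=30R$, it follows that
\[
\int_{B_X\times B_{3R}}\min\{f(t,x,v),1\}\dd x\dd v\ge kR^{2d}\qquad\text{for a.e.\ }t\in(3,7).
\]
Note that $\min\{f,1\}\le\min\{f^{p-1},1\}$. So there is $c_\alpha>0$ such that, for these $t$,
\begin{equation}\label{eq:source}
\Bigl|\Bigl\{x\in B_X:\int_{B_{3R}}f(t,x,v)^{p-1}\dd v\ge c_\alpha\Bigr\}\Bigr|\ge c_\alpha .
\end{equation}

\emph{Step 2: fast velocities.} Let $V\ge7X$, $T=X/V$ and $\hat k=(XV^{-1-\sigma p})^{1/(2-p)}$, so that $T=\hat k^{2-p}V^{\sigma p}$. For $t_0\in[3,7-7T]$ the function
\[
\hat f(t,x,v)=\hat k^{-1}f(t_0+Tt,Xx,Vv)
\]
is a supersolution in $\Omega$. By \eqref{eq:source}, on a subset of $D_0$ of measure at least $c_\alpha X^{-d}$,
\[
\T_{\hat f}\gtrsim c_\alpha\hat k^{1-p}V^{-d}=c_\alpha X^{-\frac{p-1}{2-p}}\,V^{\frac{(1+\sigma p)(p-1)}{2-p}-d}.
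\]
The exponent of $V$ is positive. Indeed $p>p_c>\frac43$ and $\sigma p<2$, whence
\[
(1+\sigma p)(p-1)>\tfrac13(1+\sigma p)>\tfrac12\sigma p>d(2-p).
\]
For large $V$, Proposition~\ref{prop:sing} applies to $\hat f$. It gives $f\ge\eta_0\hat k$ a.e.\ in $(t_0+5T,t_0+6T)\times B_X\times B_V$. As $t_0$ varies, these sets cover $Q^+$.
\end{proof}

\subsection{The case \texorpdfstring{$p\ge2$}{p>=2}}

\begin{prop}\label{prop:deg}
For $p\ge2$, the conclusion of Proposition~\ref{prop:fast} holds with $L=50$.
\end{prop}

\begin{proof}
\emph{Step 1: a first ball.} Use the notation of Section~\ref{sec:avg} at the level $1$. The function $\rho$ is bounded and $\int_{D_0}\rho\ge\alpha$. Hence $F=\{\rho\ge2c\alpha\}\cap D_0$ has measure at least $c\alpha$ for some $c>0$. By H\"older's inequality, $\T_f\ge G:=c'\alpha^{p-1}$ on $\{\rho\ge c\alpha\}$.

For a small $\ell$ define $R,T$ by \eqref{eq:RT}. Points $(s,y,w)\in Z^1_{R,T}(0)$ satisfy $|(s,y)|\le3T$, so Lemma~\ref{lem:avg} gives
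\[
\int_F\fint_{Z^1_{R,T}(0)}|\rho(t+s,x+y)-\rho(t,x)|\dd(s,y,w)\dd(t,x)\lesssim T^{1/6}.
\]
Thus for some $(t_0,x_0)\in F$ the set $\{\rho<c\alpha\}$ has relative measure at most $CT^{1/6}\alpha^{-2}$ in $Z^1_{R,T}(t_0,x_0,0)$. If $\ell=\ell(\alpha)$ is small enough, Lemma~\ref{lem:fill} shows that $f\ge\ell/2$ a.e.\ in $Z^{1/2}$. This cylinder contains $\BB_{RT/8}(t_0,x_0)\times B_{R/2}$. So there are $G_0,r_0>0$, depending on $\alpha$ but not on $f$, with $\T_f\ge G_0$ a.e.\ in $\BB_{r_0}(t_0,x_0)$.

\emph{Step 2: moving a ball.} From now on $R=10^{-4}$. Fix $r\le\min\{r_0,10^{-3}\}$ with $201r\le\nu_0R^{\sigma p}$. Let $(\bar t,\bar x)\in[\frac12,\frac{13}2]\times\overline{B_2}$, $|e|\le4$ and $s\in[100r,200r]$. We claim that for every $G>0$
\begin{equation}\label{eq:move}
\T_f\ge G\text{ a.e.\ in }\BB_r(\bar t,\bar x)
\quad\Longrightarrow\quad
\T_f\ge c\,\ell(G,r)^{p-1}\text{ a.e.\ in }\BB_r(\bar t+s,\bar x+se).
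\end{equation}
By Corollary~\ref{cor:fill}, $f\ge\ell:=\ell(G,r)$ a.e.\ in $\BB_{r/2}(\bar t,\bar x)\times B_{10}$. Let $(t,x)\in\BB_r(\bar t+s,\bar x+se)$. Put $T=t-\bar t\in[99r,201r]$ and $\bar v=(x-\bar x)/T$, so that $|\bar v|<5$. Let $|v-\bar v|<R$. The bottom of $Z^1_{R,T}(t,x,v)$ lies at time $\bar t$, and its points $(\bar t,x',v')$ satisfy
\[
|x'-\bar x|\le3RT<r/4,\qquad|v'|<6 .
\]
Hence $f\ge\ell$ on a thin initial layer of this cylinder. Since $p\ge2$ and $\ell\le1$, we have $T\le\nu_0\ell^{2-p}R^{\sigma p}$. By Lemma~\ref{lem:DG}(ii), $f\ge\ell/2$ a.e.\ near $(t,x,v)$. Integrating over $|v-\bar v|<R$ proves \eqref{eq:move}.

\emph{Step 3: conclusion.} Let $(t_1,x_1)\in(5,6)\times B_1$. The segment from $(t_0,x_0)$ to $(t_1,x_1)$ has speed at most $4$. Divide it into at most $6/(100r)$ pieces, each of duration in $[100r,200r]$, and apply \eqref{eq:move} to the pieces in turn. We obtain a positive lower bound for $\T_f$ on $\BB_r(t_1,x_1)$ that is independent of $f$ and $(t_1,x_1)$. Corollary~\ref{cor:fill} completes the proof.
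\end{proof}

\section{Proofs of the main results}

\subsection{The weak Harnack inequality}
Suppose that an implication as in \eqref{eq:WH} has been proved for $R=T=1$, one value $k=C_0$, and all kernels satisfying \eqref{eq:kernel}. Rescaling with $(k/C_0,R,T)$ then gives it for all $k$ and $R$, with $\theta=C_0^{p-2}$. It is therefore enough to work with $Q^\pm$ and $\Omega^L$.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We start with (ii). Let $\alpha_0$ be given by Proposition~\ref{prop:small}. Let $L$ and $\eta$ be given by Proposition~\ref{prop:fast} or Proposition~\ref{prop:deg} for $\alpha=\alpha_0$. If $f\ge0$ is a supersolution in $\Omega^L$ with $\essinf_{Q^+}f<\eta$, then
\[
|\{f\ge1\}\cap(D_0\times B_2)|<\alpha_0 .
\]
By Proposition~\ref{prop:small}, $\|f\|_{\L^{q_*,\infty}(Q^-)}\le C$, and hence $\|f\|_{\L^q(Q^-)}\le C(q)$ for $q<q_*$. This is the contrapositive of (ii).

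For (i) it remains to treat $p<2$. If $\essinf_{Q^+}f<\eta_0$, Proposition~\ref{prop:sing} shows that $|\{\T_f\ge G\}\cap D_0|\le C_2G^{-\gamma}$ for all $G\ge1$. By Jensen's inequality in $v$,
\[
\int_{Q^-}f^{(p-1)\gamma/2}\lesssim\int_{D_0}\T_f^{\gamma/2}\lesssim1 .
\]
So $q=(p-1)\gamma/2$ is admissible, and this number depends only on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For $p\ge2$ rescale Proposition~\ref{prop:deg}. Let $p<2$ and $|\{f\ge C_0\}\cap Q^-|\ge\alpha|Q^-|$. Then $\T_f\ge c\alpha C_0^{p-1}$ on a subset of $D_0$ of measure at least $c\alpha$. If $C_0=C_0(\alpha)$ is large, Proposition~\ref{prop:sing} applies.
\end{proof}

\subsection{Counterexamples}
The change of variables $(t,x)\mapsto(\theta t,\theta x)$ reduces Theorem~\ref{thm:neg} to the sets $Q^\pm$, $\Omega^L$ and the kernel $K=\theta|v-w|^{-d-\sigma p}$. From here on, constants may also depend on $\theta$ and $L$. Let $\TT=(\R/10\Z)^{1+d}$ and $B=B_{2L}$, and identify functions on $\TT$ with periodic functions. The following lemma is proved in the appendix.

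\begin{lemma}\label{lem:exist}
For every $0\le g\in\L^\infty(\TT\times B)$ there is a bounded $f\ge0$ on $\TT\times\R^d$ which vanishes for $v\notin B$, has $[f]<\infty$, and satisfies
\begin{equation}\label{eq:periodic}
-\int fY\varphi+\E(f,\varphi)=\int g\varphi\qquad\text{for all }\varphi\in\Cs_c^\infty(\TT\times B).
\end{equation}
If $g$ is independent of $t$, then $f$ can be chosen independent of $t$. For all $A>0$ and all Lipschitz $\psi\ge0$ on $\TT$,
\begin{gather}
[f_A]^p\lesssim A\|g\|_1,\label{eq:trunc}\\
c\int f^{p-1}\psi\le\int g\psi+\int fY\psi .\label{eq:absorb}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(i)]
Since $p\ge2+\frac1d$, the exponent $m=\frac{p-1}{p-2}$ lies in $(1,d+1]$. Let $\epsilon>0$. A logarithmic cutoff provides a Lipschitz function $\phi(t,x)$ with values in $[0,1]$, supported in $(1,2)\times B_1$ and equal to $1$ on a small ball $D$, such that $\int|\nabla_{t,x}\phi|^m\le\epsilon$.

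Let $f^{(n)}$ be given by Lemma~\ref{lem:exist} for $g=n\one_D(t,x)\one_{\{L<|v|<2L\}}$. It is a bounded nonnegative solution in $\Omega^L$. Put $\psi=(1-\phi)^m$. Then $g\psi=0$, and $|Y\psi|\lesssim\psi^{1/(p-1)}|\nabla_{t,x}\phi|$ for $v\in B$. By \eqref{eq:absorb} and H\"older's inequality,
\[
\int_{Q^+}(f^{(n)})^{p-1}\le\int(f^{(n)})^{p-1}\psi\lesssim\epsilon .
\]
We fix $\epsilon$ so small that $\essinf_{Q^+}f^{(n)}<\eta$ for all $n$.

It remains to show that $f^{(n)}\to\infty$ in measure on $D\times B_1\subset Q^-$. Let $\zeta$ be a cutoff supported in $D\times\{L<|v|<2L\}$, and let $\ell>0$. For \eqref{eq:periodic}, the proof of Lemma~\ref{lem:chain} shows that the left side of \eqref{eq:chain} equals $\int gH'(f)\varphi$. For $H'(s)=(\ell-s)_+$ and $\varphi=\zeta^p$, inequality \eqref{eq:alg} bounds this left side from above by a constant $C(\ell,\zeta)$. Hence
\[
n\int(\ell-f^{(n)})_+\zeta^p\le C(\ell,\zeta).
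\]
So $f^{(n)}\to\infty$ in measure on $D\times\{L<|v|<2L\}$, and therefore $\T_{f^{(n)}}\to\infty$ in measure on $D$. Now \eqref{eq:jump} shows that $f^{(n)}\to\infty$ in measure on $D\times B_1$. Thus $\int_{Q^-}(f^{(n)})^q\to\infty$ for every $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(ii)]
By Jensen's inequality we may take $q=\max\{1,q_*\}$. Then $\beta:=q-p+1>0$. By \eqref{eq:absorb} with $\psi=1$, we can fix $\epsilon\in(0,1)$ such that $\|g\|_1=\epsilon$ implies $\essinf_{Q^+}f<\eta$ for the supersolution $f$ of Lemma~\ref{lem:exist}. Suppose that \eqref{eq:WH} holds for all these $f$. Then $\|f\|_{\L^q(Q^-)}\lesssim1$, uniformly in $g$. In particular
\[
a_i:=2^{iq}|\{f>2^{i-1}\}\cap Q^-|\qquad\text{satisfies}\qquad\sum_{i\in\Z}a_i\lesssim1 .
\]

Let $\xi$ denote a smooth cutoff between the balls of radius $\frac12$ and $1$, in any dimension. If $p>p_c$, define $R_j,T_j$ by \eqref{eq:bump} with $A=2^j$, and put
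\[
\varphi_j(z)=\xi\Bigl(\frac{t-3/2}{T_j}\Bigr)\,\xi\Bigl(\frac x{R_jT_j}\Bigr)\,\xi\Bigl(\frac v{R_j}\Bigr).
\]
If $p\le p_c$, take $T_j=1$ and $R_j=2^{-j/(2d)}$, omit the factor depending on $t$, and use only sources $g$ independent of $t$. Integrals over $\TT$ are then ten times the integrals over $1<t<2$. In both cases $R_j\to0$ as $j\to\infty$, and
\begin{equation}\label{eq:phij}
|\supp\varphi_j|\lesssim2^{-jq},\qquad|Y\varphi_j|\lesssim2^{j(q-1)},\qquad R_j^{-\sigma p}\le2^{j\beta}.
\end{equation}
Let $j$ be large, and suppose that $\varphi_j=1$ on $\supp g$. Then \eqref{eq:periodic} gives
\begin{equation}\label{eq:flux}
\epsilon\lesssim\int f|Y\varphi_j|+\int|\delta f|^{p-1}|\delta\varphi_j|\dd\mu .
\end{equation}
By \eqref{eq:phij} and H\"older's inequality, the first term is at most $C\|f\|_{\L^q(E_j)}$, where $E_j=Q^-\cap\{Y\varphi_j\ne0\}$.

In the second term, the pairs with $|v|\ge1$ or $|w|\ge1$ contribute at most
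\[
C\int(f^{p-1}+\T_f)\varphi_j\lesssim2^{-j\beta}+R_j^d ,
\]
because $\|\T_f\|_{\L^1(\TT)}\lesssim1$ by \eqref{eq:absorb}. Sort the other pairs according to $\max\{f(v),f(w)\}\in(2^{i-1},2^i]$. On the $i$-th class, the integral of $|\delta f|^p\dd\mu$ is at most $C2^i$ by \eqref{eq:trunc}. The integral of $|\delta\varphi_j|^p\dd\mu$ is at most $CR_j^{-\sigma p}\min\{a_i2^{-iq},2^{-jq}\}$. By H\"older's inequality, this class contributes at most
\[
C\min\bigl\{a_i2^{(j-i)\beta},\,2^{(i-j)(p-1)}\bigr\}^{1/p}.
\]
Thus, for every $n\in\N$, \eqref{eq:flux} becomes
\begin{equation}\label{eq:contra}
\epsilon\le C\|f\|_{\L^q(E_j)}+C(n)\Bigl(\sum_{|i-j|\le n}a_i\Bigr)^{1/p}+C2^{-cn}+C\bigl(2^{-j\beta}+R_j^d\bigr).
\end{equation}

Fix $n$ so that the third term is below $\epsilon/4$. Given $J\in\N$, choose $J$ indices $j$ for which the last term is below $\epsilon/4$. Take them so far apart that the intervals $[j-n,j+n]$ are disjoint and the sets $E_j$ are disjoint. The latter is possible because $Y\varphi_j$ vanishes near $\{t=\frac32,x=0\}$ if $p>p_c$ and near $\{x=0\}$ if $p\le p_c$, while the supports of the $\varphi_j$ shrink towards these sets. Finally choose a bounded $g\ge0$ with $\|g\|_1=\epsilon$, supported where all $J$ functions $\varphi_j$ equal $1$. For at least one of the indices,
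\[
\|f\|_{\L^q(E_j)}^q+\sum_{|i-j|\le n}a_i\lesssim\frac1J .
\]
For large $J$ this contradicts \eqref{eq:contra}.
\end{proof}

\appendix
\section{Periodic solutions with a source}

We use the Galerkin method and Minty's monotonicity argument.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $\mathcal X$ be the space of $f\in\L^p(\TT\times\R^d)$ with $f=0$ for $v\notin B$ and $[f]<\infty$. We have
\begin{equation}\label{eq:exit}
\inf_{v\in B}\int_{\R^d\setminus B}|v-w|^{-d-\sigma p}\dd w>0,
\end{equation}
so $\|f\|_p\lesssim[f]$. With the norm $[\,\cdot\,]$ the space $\mathcal X$ is reflexive. Dilation in $v$ followed by mollification shows that $\Cs_c^\infty(\TT\times B)$ is dense in it.

Suppose that $f\in\mathcal X$ and $F\in\mathcal X'$ satisfy $-\int fY\varphi=\langle F,\varphi\rangle$ for all test functions. Let $H\in\Cs^1(\R)$ with $H(0)=0$ be such that $h=H'$ is bounded and Lipschitz and $h(0)=0$. Then
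\begin{equation}\label{eq:ren}
\langle F,h(f)\psi\rangle=-\int H(f)Y\psi\qquad\text{for all Lipschitz }\psi\text{ on }\TT .
\end{equation}
This follows as in Lemma~\ref{lem:chain}. The function $(h(f^\epsilon)\psi)^\epsilon$ is an allowed test function after dilation and mollification in $v$, and it converges weakly in $\mathcal X$ to $h(f)\psi$. Taking $\psi=1$ and $h(s)=\max\{-n,\min\{s,n\}\}$, and letting $n\to\infty$, we get $\langle F,f\rangle=0$.

Choose increasing finite-dimensional spaces $\mathcal X_n\subset\Cs_c^\infty(\TT\times B)$ whose union is dense in $\Cs_c^\infty(\TT\times B)$ for the $\Cs^1$ norm. We have $\int\varphi Y\varphi=0$ and $\E(\varphi,\varphi)=\frac\theta2[\varphi]^p$. Brouwer's theorem therefore gives $u_n\in\mathcal X_n$ satisfying \eqref{eq:periodic} for all $\varphi\in\mathcal X_n$, and $\E(u_n,u_n)=\int gu_n$. Along a subsequence, $u_n\rightharpoonup f$ in $\mathcal X$ and $\E(u_n,\cdot)\rightharpoonup\Xi$ in $\mathcal X'$. The previous paragraph applies with $F=g-\Xi$ and gives
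\[
\langle\Xi,f\rangle=\int gf=\lim_{n\to\infty}\E(u_n,u_n).
\]
By monotonicity, $\langle\Xi,f-u\rangle\ge\E(u,f-u)$ for all $u\in\mathcal X$. Taking $u=f\pm s\varphi$ and $s\downarrow0$ gives $\Xi=\E(f,\cdot)$, which is \eqref{eq:periodic}. If $g$ is independent of $t$, we run the same argument with functions independent of $t$. General test functions are then recovered by integrating them in $t$.

It remains to use \eqref{eq:ren}, which now reads
\[
\E(f,h(f)\psi)=\int gh(f)\psi+\int H(f)Y\psi .
\]
With $\psi=1$ and $h(s)=\max\{-1,\min\{s,0\}\}$ we find $[h(f)]=0$, so $f\ge0$. With $\psi=1$ and $h(s)=\min\{s_+,A\}$ we get \eqref{eq:trunc}. For nondecreasing $h$ and $\psi\ge0$, \eqref{eq:exit} gives
\[
\E(f,h(f)\psi)\ge c\int f^{p-1}h(f)\psi .
\]
The choice $h(s)=\min\{ns_+,1\}$ and $n\to\infty$ proves \eqref{eq:absorb}. The choice $\psi=1$ and $h(s)=\min\{(s-A)_+,1\}$ with $cA^{p-1}=\|g\|_\infty$ proves $f\le A$.
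\end{proof}

\end{document}
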